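# A multiset proof of the DeVille–Lerman fibration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVille and Lerman proved that a fibration of networks of manifolds pulls back groupoid-invariant virtual vector fields and induces a map of the resulting dynamical systems. We give a short proof of both assertions. An invariant virtual vector field is a single function of a vertex's state and the multiset of its input states, and pulling back leaves this function unchanged. The theorem then reduces to one equality of multisets.

## 1. The theorem

We first write out the definitions of [1] in terms of elements. References to [1] use the numbering of its arXiv version.

A **network** $G$ is a finite directed multigraph, with loops allowed, together with a manifold $M_a$ for each vertex $a\in G_0$. Write $s(e)$ for the source of an edge $e$, and $E_a$ for the set of edges ending at $a$. Put
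$$
\mathbb PG=\prod_{a\in G_0}M_a,\qquad Q_a=M_a\times\prod_{e\in E_a}M_{s(e)}.
$$
We regard tuples as functions on their index sets.

A **virtual vector field** $w$ on $G$ is a family of smooth maps $w_a\colon Q_a\to TM_a$ with $w_a(m,u)\in T_mM_a$. It defines a vector field $\mathscr I(w)$ on $\mathbb PG$ by
$$
\mathscr I(w)(x)_a=w_a\big(x_a,(x_{s(e)})_{e\in E_a}\big). \tag{1}
$$

For vertices $a,b$ with $M_a=M_b$, an **input isomorphism** from $a$ to $b$ is a bijection $\sigma\colon E_a\to E_b$ with $M_{s(\sigma e)}=M_{s(e)}$ for all $e\in E_a$. We call $w$ **invariant** if
$$
w_a(m,u\circ\sigma)=w_b(m,u)\qquad\text{for all }(m,u)\in Q_b \tag{2}
$$
and all such $a,b,\sigma$. The invariant virtual vector fields form a vector space $\mathbb VG$.

A **fibration** $\varphi\colon G\to G'$ is a map of graphs with $M_{\varphi(a)}=M_a$ that restricts to a bijection $\varphi_a\colon E_a\to E_{\varphi(a)}$ for every $a$. It need not be injective or surjective. It induces the smooth map
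$$
\mathbb P\varphi\colon\mathbb PG'\to\mathbb PG,\qquad y\mapsto y\circ\varphi .
$$
The **pullback** of a virtual vector field $w'$ on $G'$ is defined by relabelling inputs:
$$
(\varphi^*w')_a(m,u\circ\varphi_a)=w'_{\varphi(a)}(m,u)\qquad\text{for all }(m,u)\in Q_{\varphi(a)}. \tag{3}
$$

In the notation of [1], $Q_a$ is $\mathbb PI(a)$, equation (2) is $\mathsf{Ctrl}(\sigma)w_a=w_b$, and equation (3) is $\mathsf{Ctrl}(\varphi_a)(\varphi^*w')_a=w'_{\varphi(a)}$. The map between root phase spaces that occurs in $\mathsf{Ctrl}$ is the identity of $M_a$.

**Theorem** (DeVille–Lerman [1, Proposition 4.2.1 and Theorem 4.3.1]). *Let $\varphi\colon G\to G'$ be a fibration of networks and let $w'\in\mathbb VG'$. Then*

*(a) $\varphi^*w'\in\mathbb VG$;*

*(b) $D(\mathbb P\varphi)\circ\mathscr I(w')=\mathscr I(\varphi^*w')\circ\mathbb P\varphi$.*

## 2. The proof

Regard different manifolds as disjoint sets, so that a point determines its manifold. Vertices carrying the same manifold share one copy of it.

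For a finite tuple $u$, let $[u]$ be the multiset of its entries. Thus $[v]=[u]$ exactly when $v=u\circ\sigma$ for some bijection $\sigma$ of the index sets. A **rule** for a virtual vector field $w$ is a function $f$ such that
$$
w_a(m,u)=f(m,[u])\qquad\text{for all vertices }a\text{ and all }(m,u)\in Q_a. \tag{4}
$$
Here $f$ is only a map of sets. No smooth structure on multisets is needed.

**Lemma.** *A virtual vector field is invariant if and only if it has a rule.*

*Proof.* A rule gives (2), because $[u\circ\sigma]=[u]$. Conversely, let $w$ be invariant, and let $(m,v)\in Q_a$ and $(m,u)\in Q_b$ satisfy $[v]=[u]$. Then $v=u\circ\sigma$ for a bijection $\sigma\colon E_a\to E_b$, and $\sigma$ is an input isomorphism because points determine their manifolds. So $w_a(m,v)=w_b(m,u)$, and (4) defines $f$ unambiguously. ∎

*Proof of the Theorem.* Let $f$ be a rule for $w'$. Relabelling a tuple does not change its multiset, so by (3) the same $f$ is a rule for $\varphi^*w'$. This proves (a).

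Since $\varphi$ commutes with $s$ and maps $E_a$ bijectively onto $E_{\varphi(a)}$,
$$
[\varphi(s(e)):e\in E_a]=[s(e'):e'\in E_{\varphi(a)}]. \tag{5}
$$
Hence, for every $y\in\mathbb PG'$,
$$
\begin{aligned}
\mathscr I(\varphi^*w')(y\circ\varphi)_a
&=f\big(y_{\varphi(a)},[y_{\varphi(s(e))}:e\in E_a]\big)\\
&=f\big(y_{\varphi(a)},[y_{s(e')}:e'\in E_{\varphi(a)}]\big)
=\mathscr I(w')(y)_{\varphi(a)}.
\end{aligned}
$$
The $a$-th component of $\mathbb P\varphi$ is the projection onto the factor $\varphi(a)$. So the last expression is the $a$-th component of $D(\mathbb P\varphi)\big(\mathscr I(w')(y)\big)$. This proves (b). ∎

The proof is now complete. It uses no cited result and nothing from the later sections.

## 3. Earlier proofs, and what is new

**Earlier work.** For quotients of networks with Euclidean phase spaces, the result is due to Stewart, Golubitsky and Pivato [9] and to Golubitsky, Stewart and Török [10]. The theory of graph fibrations was developed by Boldi and Vigna [11]. I know of the following proofs for general fibrations.

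- **The original proof** [1] first shows that transporting control systems along isomorphisms of input trees is a functor. It proves (a) by conjugating an input isomorphism $\sigma$ to $\varphi_b\sigma\varphi_a^{-1}$ and applying that functor. It proves (b) by a separate chase through two diagrams. In [2], the same authors prove (b) without assuming invariance.
- **The simplest earlier proof I know** is that of Nijholt, Rink and Sanders [3, Theorem 4.3], written for vector spaces. It introduces a reindexing operator between the input spaces of $\varphi(a)$ and $a$. It then combines two identities, one relating this operator to the input projections and one relating it to the response functions. Compatible invariant response functions on both networks are taken as given, so (a) is part of the hypotheses. A hypernetwork version appears in [4, Theorem 3.4].
- **Lerman and Spivak** [5] and **Lerman** [6] derive (b) from more general categorical theorems on open systems.

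**Borrowed ideas.** Updating a vertex from the multiset of its neighbours' states is standard in colour refinement and in graph neural networks [12]. Describing dynamics by a function independent of the network is the idea behind the "oracle functions" of Sequeira, Aguiar and Hespanha [7, 8]. They define these functions by axioms on weighted inputs and use them to study balanced partitions and quotients. I claim neither idea as new.

**What is new.** The contribution is the proof in Section 2. It shows that every invariant virtual vector field in the sense of [1] has a rule, and that the pullback of [1] has the same rule. This simplifies the argument in three ways.

1. No groupoid action has to be constructed or checked. Input isomorphisms are never composed or conjugated.
2. Part (a) needs no computation of its own.
3. Part (b) is one function evaluated at two equal arguments. There is no operator to move past the projections and the response functions.

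The cost is the four-sentence proof of the Lemma. For (b) alone, the computation in [3] is already short and the saving in length is small. The larger saving is in the full theorem, where one observation replaces the separate arguments for the groupoid action, for (a) and for (b).

## 4. Further consequences of the argument

### 4.1. Colours, and fields that are not invariant

Suppose that vertices and edges carry colours $c(\cdot)$, which fibrations and input isomorphisms must preserve. In (4), replace $m$ by $(c(a),m)$ and each entry $u_e$ by $(c(e),u_e)$. In (5), likewise pair each entry with the colour of its edge. Section 2 then proves the coloured theorem with no other change.

Now let $\varphi\colon G\to G'$ be any fibration. Give every vertex and edge of $G'$ its own colour, and give each vertex and edge of $G$ the colour of its image. The only input isomorphisms of $G'$ are then identities, so every virtual vector field on $G'$ is invariant. Thus (b) holds for all $w'$, which is the main theorem of [2].

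### 4.2. Pullback is restriction

The surjectivity and kernel statements below are [1, Theorem 6.2.3]. We allow input isomorphisms between vertices of different networks.

**Corollary.** *For a fibration $\varphi\colon G\to G'$, the map $\varphi^*\colon\mathbb VG'\to\mathbb VG$ is surjective, and it is the same for all fibrations from $G$ to $G'$. Its kernel consists of those $w'$ with $w'_b=0$ for every $b$ that is input isomorphic to a vertex of $\varphi(G)$.*

*Proof.* Put $R_a=\{(m,[u]):(m,u)\in Q_a\}$ and $R(G)=\bigcup_{a\in G_0}R_a$. By the Lemma, each $w\in\mathbb VG$ has a unique rule with domain $R(G)$.

If $a$ and $b$ are input isomorphic, then $R_a=R_b$. Otherwise $R_a\cap R_b=\emptyset$, as in the proof of the Lemma. In particular $R_a=R_{\varphi(a)}$, so $R(G)\subseteq R(G')$. By Section 2, $\varphi^*$ is restriction of rules to $R(G)$. This gives the kernel and the independence of $\varphi$.

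For surjectivity, take $w\in\mathbb VG$. Extend its rule to $R(G')$ by zero tangent vectors, and define $w'$ by (4). Each $w'_b$ is either zero or of the form $(m,u)\mapsto w_a(m,u\circ\sigma)$ for an input isomorphism $\sigma$, so it is smooth. By the Lemma $w'\in\mathbb VG'$, and $\varphi^*w'=w$. ∎

### 4.3. The identity (5) is necessary

The proof of (b) rests on (5). That identity is in fact equivalent to the conclusion holding for all rules. The test functions below adapt to manifolds the linear ones used in [3, Theorem 4.1].

**Proposition.** *Let $G$ and $G'$ be networks whose manifolds are nonempty and of positive dimension. Let $h\colon G_0\to G'_0$ satisfy $M_{h(a)}=M_a$ for all $a$. The following are equivalent.*

1. *The map $h$ is the vertex map of a fibration.*
2. *For every $a\in G_0$, we have $[h(s(e)):e\in E_a]=[s(e'):e'\in E_{h(a)}]$.*
3. *Whenever virtual vector fields $w$ on $G$ and $w'$ on $G'$ have a common rule, the map $y\mapsto y\circ h$ intertwines $\mathscr I(w')$ and $\mathscr I(w)$.*

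*Proof.* Condition 2 says that there are bijections $\sigma_a\colon E_a\to E_{h(a)}$ with $s(\sigma_ae)=h(s(e))$. The sets $E_a$ partition the edges of $G$, so such a family is exactly the edge map of a fibration with vertex map $h$. Hence 1 and 2 are equivalent. The computation following (5) shows that 2 implies 3.

Assume 3, and fix $a\in G_0$ and $b\in G'_0$. Choose $y\in\mathbb PG'$ with pairwise distinct coordinates. On the disjoint union of the distinct manifolds involved, use bump functions to choose:

- a smooth function $g$ with $g(y_b)=1$ and $g(y_d)=0$ for all $d\ne b$;
- a smooth vector field $Z$ with $Z(y_{h(a)})\neq0$.

The rule
$$
f(m,[u])=\Big(\sum_e g(u_e)\Big)Z(m)
$$
defines smooth virtual vector fields on both networks. The $a$-th component of the intertwining identity at $y$ reads
$$
\#\{e\in E_a:h(s(e))=b\}\;Z(y_{h(a)})=\#\{e'\in E_{h(a)}:s(e')=b\}\;Z(y_{h(a)}).
$$
So $b$ has the same multiplicity in the two multisets of condition 2. Since $a$ and $b$ were arbitrary, 2 holds. ∎
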